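# Generalized monodromy method at large level: where factorization ends

Claude

*Autonomous unpublished manuscript*

**The generalized monodromy method computes Virasoro blocks at large central charge $c$ by inserting a degenerate operator of level $r$. It rests on a factorization ansatz that has been expected to hold for all $r\ll c$. In this paper we derive the ansatz and show that its exact range is $r=o(\sqrt c)$. This follows from a complete asymptotic expansion of the exact blocks, with error bounds uniform for $r\le c^{1-\eta}$, in every fusion channel and on every sheet of the insertion point. At $r\sim\sqrt c$ a Gaussian factor appears, which no change of the stress tensor can absorb. Its kernel solves an inhomogeneous level-three equation. For $r\sim c$, near the OPE limit, we derive the backreacted monodromy problem that takes over. The input is exponentiation of the block without the insertion, which we verify at small cross-ratio for four-point blocks, including the vacuum block.**

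In AdS$_3$/CFT$_2$, Virasoro blocks at large $c$ describe semi-classical gravitational interactions. They are usually computed by inserting a level-two degenerate operator [1] and prescribing the monodromy of $\psi''+T\psi=0$.

Hou [2] proposed inserting an operator $\hat\psi_r$ of arbitrary level. The correlator is assumed to factorize, for $r\ll c$, into the original block times a solution of a Fuchsian equation of order $r$. For $r=3$, Hou checked agreement with the standard method perturbatively and numerically. Two questions were left open: why the different Fuchsian problems agree, and how factorization breaks down as $r$ grows.

The first answer is implicit in the classical limit of singular vectors [3,4]: the order-$r$ equation is a symmetric power of the second-order one. See also [5] for $r=3$. The second question requires estimates that are uniform in the order of a differential equation.

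The closest results we know do not provide these. Level-two factorization was studied in [6]. Exponentiation of non-vacuum blocks was proved as a formal series in [7,8], and analytically for the one-point torus in [9]. Polynomial dependence on the level was used in [10] to compute $1/c$ corrections. Graviton exchange is known to exponentiate for weights of order $\sqrt c$ [11,12], which suggests the scale found here.

We first set up the exact equations and state the results. We then estimate the blocks near the OPE limit, continue the estimates to arbitrary positions, and describe the breakdown of factorization.

## Higher-level monodromy method

**Blocks with a degenerate insertion.** We use the parametrization

$$c=13+6t+\frac6t,\qquad h(\theta)=\frac{(1+t)^2-4\theta^2}{4t},\qquad h_r=h\Big(\frac{1+rt}2\Big),\qquad n=r-1,$$

so that $t=b^2\approx6/c$. Place primaries at $0,w_1,\dots,w_J,\infty$, where $J=2$ for a four-point block. Let $\delta_j/t$ be the weight at $w_j$, and write $\partial_j=\partial_{w_j}$.

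The fusion channels of $\hat\psi_r$ with the operator at the origin are labelled by integers $p,q\ge0$ with $p+q=n$. They take its momentum $\theta'$ to $\sigma=\theta'-\mu$, where

$$\alpha=tp,\qquad\beta=tq,\qquad\lambda=\alpha+\beta,\qquad\mu=\tfrac12(\alpha-\beta).$$

We put $\theta'=\theta+s\mu$, with $\theta$ fixed and $s\in\{0,1\}$. For $s=0$ all channels have the same external weights, as in [2]. For $s=1$ they are all built on the same block, which is the appropriate choice for vacuum exchange.

Let $F(w)$ be the block without insertion, with momentum $\sigma$ at the origin. The Ward identities extend it to a linear form on the Verma module:

$$\langle F|\sigma\rangle=F,\qquad\langle F|L_{-m}v\rangle=\sum_j\Big[\frac{(m-1)\delta_j}{t\,w_j^m}-w_j^{1-m}\partial_j\Big]\langle F|v\rangle .$$

The exact wave function is

$$W_{p,q}(z)=\frac{\langle F|\hat\psi_r(z)|\theta'\rangle}{F}=z^\nu\big(1+O(z)\big),\qquad\nu=p(\tfrac12+\theta')+q(\tfrac12-\theta')+t\big(pq+\tfrac n2\big).\tag{1}$$

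We assume $\frac14-\theta^2\notin(-\infty,0]$ and $\theta\ne0$. This allows every positive limit of $h/c$ except $1/24$. We also assume that $F$ exponentiates near the configuration $w^0$ of interest:

**(E)** $F=e^{f/t}$, where $f$ is holomorphic for $|w_j-w_j^0|<2R<|w_j^0|$, and also for $|\sigma-\theta|<2R$ if $s=0$. Moreover $|f|,|\delta_j|\le M$.

In the proofs we vary $t$ while holding $f$ and $\delta_j$ fixed. All constants depend on these data only through $M$ and $R$, so the results apply to actual blocks, for which $f$ depends on $c$. The letters $C$ and $\varepsilon$ denote positive constants independent of $t,p,q$.

**From degenerate operator to differential equation.** Define

$$T_\mu=\frac{\frac14-\theta'^2}{z^2}+\sum_j\Big[\frac{\delta_j}{(z-w_j)^2}+\frac{w_j\,\partial_jf}{z(z-w_j)}\Big],\qquad D=\sum_j\frac{w_j\,\partial_j}{z(z-w_j)}-\frac1z\partial_z,$$

$$\hat T=T_\mu+\frac{2t+t^2}{4z^2}+tD .$$

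Then $T=T_0$ is the usual stress tensor, with accessory parameters $-\partial_jf$. The singular vector of [13], in the recursive form of [3], gives the exact system

$$(n-l)Y_{l+1}=\partial_zY_l+\sum_{i=1}^l\frac{t^{i-1}\,l!}{(l-i)!\,(i-1)!}\,\hat T^{(i-1)}Y_{l-i},\qquad0\le l\le n.\tag{2}$$

Here $Y_0=W_{p,q}$, and $z$-derivatives of an operator act only on its coefficients.

**Monodromy condition.** At $t=0$, system (2) is solved by $Y_l=\psi^{n-l}\psi'^{\,l}$ whenever $\psi''+T\psi=0$. Let $\psi_\pm=z^{1/2\pm\theta}(1+O(z))$ be the Frobenius solutions. The level-$r$ Fuchsian equation therefore has the basis $\psi_+^p\psi_-^q$, and its monodromy on every loop is

$$M_r=\operatorname{Sym}^{r-1}M_2 .$$

An accessory parameter that solves the level-two problem thus solves all the others. This classical fact explains the agreement observed in [2]. It does not say whether $\psi_+^p\psi_-^q$ approximates the exact block.

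**Main results.** Take any path from $0$ that avoids the $w_j^0$ and does not return to $0$. Let $\Omega$ be a sufficiently thin neighbourhood of it, with different sheets distinguished. Finitely many such neighbourhoods cover any compact subset of the universal cover of the punctured sphere.

**Theorem 1.** *Assume (E), set $w=w^0$, and fix $\eta,d>0$ and $N\ge1$. For small $t>0$, all $p+q=n\le t^{-1+\eta}$, and all $z\in\Omega$ with $|z|,|\psi_\pm(z)|\ge d$,*

$$W_{p,q}=\psi_+^p\psi_-^q\exp\Big(\sum_{j=1}^{N-1}t^j\kappa_j(p,q;z)+O(t^Nn^{N+1})\Big)\tag{3}$$

*uniformly. Each $\kappa_j$ is a polynomial in $(p,q)$ of degree at most $j+1$, with bounded coefficients. In particular, it is determined by the levels $r\le j+2$.*

**Theorem 2.** *Assume (E). For $0<t\le\varepsilon$, $\lambda=tn\le\varepsilon$ and $|z|\le\varepsilon$,*

$$W_{p,q}=z^{\lambda/2}e^{\mathcal S/t+O(\lambda)},\qquad\mathcal S=\big[\alpha(\tfrac12+\theta')+\beta(\tfrac12-\theta')+\alpha\beta\big]\log z+S(z,w;\alpha,\beta),\tag{4}$$

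*where $S$ is holomorphic and vanishes at $z=0$. The equation*

$$\chi''(y)+\Big[T_\mu(y)-\frac{\lambda(\lambda+2)}{4(y-z)^2}+\frac{z\,\partial_z\mathcal S}{y(y-z)}+\sum_j\frac{w_j\,\partial_j\mathcal S}{y(y-w_j)}\Big]\chi(y)=0\tag{5}$$

*has monodromy trace $-2\cos2\pi\sigma$ on a circle enclosing only $0$ and $z$. If $s=1$, these statements hold for every level, on $|z|\le\varepsilon(1+\lambda)^{-2}$.*

## Blocks near the OPE limit

The OPE series (1) is defined for arbitrary weights. We can therefore treat $\alpha,\beta$ as independent complex variables, with $r=1+\lambda/t$. Write

$$W_{p,q}=z^\nu\exp\Big(\frac1t\sum_{a\ge1}\Phi_a(t,\alpha,\beta,w)\,z^a\Big).\tag{6}$$

**Lemma 1.** *Let $|\alpha|,|\beta|\le\varepsilon$ and $|w_j-w_j^0|\le R/2$. Then $\Phi_a$ is holomorphic for complex $|t|\le\varepsilon/a$. Both on this disc and for $0\le t\le\varepsilon$,*

$$|\Phi_a|\le C^a(|\alpha|+|\beta|).$$

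The proof occupies the next two subsections. We derive identities for generic parameters and extend them by continuity.

**Reduction to a level-two equation.** We build $\hat\psi_r$ by fusion. Consider

$$\Xi=\langle F|\hat\psi_2(y)\hat\psi_{r-1}(z)|\theta'\rangle$$

with intermediate momentum $\sigma+t/2$, and put $u=z/y$. The level-two equation is

$$\Big[\Big(y\partial_y-\frac{1+t}2\Big)^2-\theta'^2+\frac{t\,h_{r-1}}{(1-u)^2}+\frac{t\,z\partial_z}{1-u}+V\Big]\Xi=0,\qquad V=\sum_j\Big[\frac{\delta_jy^2}{(y-w_j)^2}+\frac{t\,yw_j\partial_j}{y-w_j}\Big].$$

Substitute

$$\Xi=y^{\sigma+1/2+t}z^{\nu'}(1-u)^{-(\lambda-t)/2}G(y,u,w),\qquad\nu'=h(\sigma+t/2)-h(\theta')-h_{r-1}.$$

Then $G$ is a power series in $y,u$ with constant term $F$. On a monomial $y^au^m$, let $a$ and $k=a-m$ also denote the operators that multiply it by these numbers. The double pole at $u=1$ cancels, and with $U=u/(1-u)$ we obtain

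$$\big[k(k+2\sigma)+ta+U\big(ta-\lambda k-\beta(2\theta'+\beta)\big)+V\big]G=0.\tag{7}$$

At $y=0$ the solution is $Fg(u)$, where $g={}_2F_1(-\beta,-2\theta'-\beta;1-2\sigma;u)$. Its exponents at $u=1$ are $0$ and $1+\lambda$.

Now consider the vector $(y-z)^{(\lambda-t)/2}\hat\psi_2(y)\hat\psi_{r-1}(z)|\theta'\rangle$. By the Ward identities, each component is a power of $y$ times a function obtained from $g$ by polynomial multiplications and by $(1-u)\partial_u$. Each component thus has a limit as $u\uparrow1$, and $(1-u)\partial_u$ of it tends to zero.

The limiting Ward identities are those of one primary of weight $h_2+h_{r-1}-(\lambda-t)/2=h_r$. They determine the vector up to normalization, so

$$z^{-\nu}W_{p,q}(z)=\frac{G(z,1,w)}{G(0,1,w)}\tag{8}$$

coefficient by coefficient in $z$.

**A uniform estimate.** The $k=0$ part of $G$ depends only on $z=yu$ and $w$. Factor it out:

$$G=e^{(f+S(z,w))/t}(1+X_1),\qquad S(0,w)=0,\qquad X_0=z\partial_zS .$$

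Here $X_1$ has no $k=0$ terms. A similar separation is used for the non-stationary Heun equation in [14].

Let $\Lambda$ act as $1$ on $k=0$ and as $k(k+2\sigma)+ta$ otherwise. For $X=X_0+X_1$, equation (7) becomes

$$\begin{aligned}-\Lambda X={}&X_0X_1+U(ta-\lambda k)X_1+U\big(X_0-\beta(2\theta'+\beta)\big)(1+X_1)\\&+\Big[V+\sum_j\frac{yw_j\,\partial_j(f+S)}{y-w_j}\Big](1+X_1).\end{aligned}\tag{9}$$

This is triangular in the degree $a+m$, so its formal solution is unique.

Work modulo $y^{K+1}$, with either $|t|\le\varepsilon/K$ or $0\le t\le\varepsilon$. Our assumption on $\theta$ confines the numbers $1+2\sigma/k$ to a compact subset of $\mathbb C\setminus(-\infty,0]$. In both cases, therefore,

$$|\Lambda|\ge C^{-1}(1+k^2+|t|a)\qquad(k\ne0).\tag{10}$$

For a monomial $e=y^au^m(w-w^0)^I$, set

$$\|e\|=\rho^{\,a+\min(m,2a)}R^{|I|}\binom{a+|I|}{a}^{-1}.$$

These weights are submultiplicative, so the weighted $\ell^1$ norm defines a Banach algebra. Let $\|\cdot\|_*$ carry the extra weight $1+|t|a$ on monomials with $k\ne0$.

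For small $\rho$ and $|t|,|\alpha|,|\beta|\le\rho$, we claim that

$$\begin{gathered}\|\Lambda^{-1}v\|_*+\|\Lambda^{-1}Uv\|_*\le C\|v\|,\\ \|\Lambda^{-1}UX_0\|_*+\|\Lambda^{-1}U(ta-\lambda k)X_1\|_*+\|y\partial_jS\|+\|ty\partial_jX_1\|\le C\rho\|X\|_*,\end{gathered}\tag{11}$$

with $C$ independent of $\rho$ and $K$. It suffices to check monomials.

1. The bound on $\Lambda^{-1}$ follows from (10). In $Ue=\sum_{i\ge1}u^ie$, terms with $m+i\le2a$ gain $\rho^i$. The others have $|k-i|\ge a+1$. Hence
$$\|\Lambda^{-1}Ue\|_*\le C\Big(\rho+\frac{1+|t|a}{1+a}\Big)\|e\|.$$
This gives the first line of (11). Multiplying by $|t|a$ gives the bound on the term $Uta\,X_1$.

2. Monomials of $X_0$ have $m=a\ge1$, so $\|uX_0\|=\rho\|X_0\|$. Now use $UX_0=(1+U)uX_0$.

3. For $k\ne0$, the ratio $\|\Lambda^{-1}Uke\|_*/\|e\|_*$ is at most
$$C\sum_{i\ge1}\frac{|k|}{1+(k-i)^2}\,\frac{\|u^ie\|}{\|e\|}.$$
This is bounded for $k<0$. For $k>0$ the last factor is at most $\rho^{\min(i,k)}$, and splitting the sum at $i=k/2$ again gives a constant. The prefactor $\lambda$ is $O(\rho)$.

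4. The binomial weight gives $\|y\partial_je\|\le(\rho/R)(a+1)\|e\|$. For $S$, the factor $a+1$ is absorbed by $S=a^{-1}X_0$. For $tX_1$, it is absorbed by the weight $1+|t|a$.

The remaining multipliers in (9) contain a factor $y$ or $\beta$, and have norm $O(\rho)$ by (E). For a sufficiently small fixed $\rho$, equation (9) is therefore a contraction on a ball $\|X\|_*\le C\rho<\frac12$.

Since $\|e\|\ge(\rho^3/2)^a(R/2)^{|I|}$, we may evaluate at $u=1$ for $|y|\le\rho^3/2$ and $|w_j-w_j^0|\le R/2$. Equation (8) gives

$$\sum_a\Phi_az^a=S+t\log\frac{1+X_1(z,1,w)}{1+X_1(0,1,w)}\pmod{z^{K+1}}.$$

The right side is bounded uniformly in $K$. It is holomorphic in the parameters, because its coefficients are and its partial sums are uniformly bounded. Cauchy's estimate with $K=a$ gives $|\Phi_a|\le C^a$.

At $\alpha=\beta=0$ the inserted operator is the identity, so $\Phi_a=0$. Schwarz's lemma completes the proof of Lemma 1. ∎

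**Backreacted monodromy problem.** We now prove Theorem 2. Lemma 1 implies

$$|\Phi_a(t)-\Phi_a(0)|\le C^a\,t\,(|\alpha|+|\beta|),\qquad0\le t\le\varepsilon.\tag{12}$$

For $t\le\varepsilon/a$ this is Schwarz's lemma. For larger $t$ it follows from the bound on each term and $1\le at/\varepsilon$. Summing over $a$ gives (4), with $S=\sum_a\Phi_a(0)z^a$.

At $t=0$, equation (9) says precisely that

$$\chi=y^{\sigma+1/2}(1-z/y)^{-\lambda/2}(1+X_1)$$

solves (5). Its multiplier on the circle is $-e^{2\pi i\sigma}$, which gives the trace. Conversely, the existence of a solution of this form determines $S$, since (9) is triangular.

For $s=1$, both $\sigma$ and $f$ are independent of $\alpha,\beta$. The level-$a$ OPE coefficient is a polynomial of degree at most $a$ in $h_r$ and $h(\theta')$. Hence $\Phi_a$ has degree at most $2a$ in $(\alpha,\beta)$.

Bernstein's inequality for the growth of polynomials then extends Lemma 1 and (12) to all $(\alpha,\beta)\in\mathbb C^2$, with $C$ replaced by $C(1+|\alpha|+|\beta|)^2$. The trace identity extends by analytic continuation. This proves Theorem 2. ∎

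**Four-point and vacuum blocks satisfy (E).** Take $J=1$, $s=1$, and let $F$ be a three-point function, for which (E) is immediate. As $(\alpha,\beta)$ ranges over $\mathbb C^2$, $W$ is the general four-point block with exchanged momentum $\sigma$.

The bound just obtained proves (E) for this block around any sufficiently small nonzero cross-ratio, uniformly in $c$. It requires only that the ratios $h/c$ be bounded and that $\frac14-\sigma^2\notin(-\infty,0]$.

For the vacuum block, take $\beta=0$. Multiplying (7) by $1-u$ gives

$$\big[k(k+2\sigma)+ta\big]G=u\,k(k+2\sigma+\lambda)G-(1-u)VG .$$

The right side preserves series with $k\ge0$, so $G$ is such a series. We may project (9) onto $k\ge0$. Then (10) is needed only for $k\ge1$, where it also holds near $\sigma=\frac12$.

Choose the weights at $w_1$ and $\infty$ equal. The coefficients of the block are then regular at $h(\sigma)=0$, since their residue is proportional to the difference of these weights [15]. At $\sigma=(1+t)/2$ we have $h(\sigma)=0$ and $h(\theta')=h_r$, which is the vacuum block. Bernstein's inequality in $\alpha$ again covers all values of this common weight.

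The theorems are therefore unconditional for these four-point blocks at small cross-ratio.

## Generalizing to arbitrary positions

A monodromy problem involves $z$ far from the origin. We first obtain a crude bound there, and then sharpen it by interpolation in the level.

**Lemma 2.** *For integers $p,q\ge0$ with $n\ge1$, the function $z^{-\nu}W_{p,q}$ is holomorphic on $\Omega\times\{|t|\le\varepsilon/n\}$ and is bounded there by $C^n$.*

*Proof.* Shrink $R$ so that the path stays away from all the $w_j$. Put $Z_l=z^{l-\nu}Y_l$. In (2), the combinatorial coefficient is at most $n(n|t|)^{i-1}/(i-1)!$. The matrix multiplying $z\partial_zZ$ differs from the identity by at most $\sum_{i\ge1}(n|t|)^i$ in the maximum norm. Inverting it gives

$$z\partial_zZ=\Big(\mathcal A+z\sum_j\mathcal B_j\partial_j\Big)Z,\qquad\|\mathcal A\|\le C_0n,\quad\|\mathcal B_j\|\le Cn|t|.\tag{13}$$

The coefficients are holomorphic along the path, including at $z=0$.

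Let $K=\lceil2C_0n\rceil$. For $n|t|$ small, Lemma 1 shows that the Taylor coefficients of $Z_0$ up to order $K$ are holomorphic in $t$ and bounded by $C^n$.

Compute those of $Z_1,\dots,Z_n$ from (2), shrinking the $w$-polydisc by $R/4n$ at each step. Step $l$ costs a factor at most $Cn/(n-l)$. The total cost is $(Cn)^n/n!$, which is again exponential in $n$.

For the higher coefficients we use Nagumo's norms [16]. Let $\omega(w)$ be the minimum of $1$ and $\Delta^{-1}$ times the distance to the boundary of the polydisc. Put $|v|_a=\sup\omega^a|v|$. Cauchy's estimate on a circle of radius $\Delta\omega/(a+1)$ gives

$$|\partial_jv|_{a+1}\le3(a+1)\Delta^{-1}|v|_a .$$

Let $x_a$ be the $|\cdot|_a$ norm of the $a$-th Taylor coefficient of $Z$. For $a>K$ we have $\|(a-\mathcal A(0))^{-1}\|\le2/a$. If $n|t|\le\Delta$, equation (13) yields

$$x_a\le\frac{n+a}a\sum_{i=1}^aC^ix_{a-i},$$

with $C$ independent of $\Delta$. By induction,

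$$x_a\le(2C)^a\binom{n+a}a\max_{i\le K}x_i\le2^n(4C)^a\max_{i\le K}x_i .$$

This proves the lemma near $0$.

At a regular point the same recursion holds with $K=0$. We can thus advance along the path in steps of a length independent of $n$ and $\Delta$. Each step costs a factor $2^{n+1}$ and shrinks the polydisc by $\Delta$. The number of steps is fixed, so a small enough $\Delta$ completes the proof. ∎

**Lemma 3.** *Let $E_{0,0}=1$. For $n=p+q\ge1$, let $E_{p,q}(t)$ be holomorphic and bounded by $C^n$ on $|t|\le\varepsilon/n$, with $E_{p,q}(0)=1$. Suppose the coefficient $\kappa_j$ of $t^j$ in $\log E_{p,q}$ is a polynomial in $(p,q)$ of degree at most $j+1$. Then for every $\gamma>0$, $E_{p,q}$ has no zeros in $|t|\le\varepsilon_\gamma n^{-1-\gamma}$, and there*

$$\Big|\log E_{p,q}-\sum_{j<N}\kappa_jt^j\Big|\le C_{N,\gamma}\,n(n|t|)^N.\tag{14}$$

*Proof.* Suppose a polynomial $P(p,q)$ of degree at most $m$ is bounded by $B$ at the nonnegative integer points with $p+q\le m$. Newton's interpolation formula gives

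$$|P(p,q)|\le B\sum_{i\le m}2^i\binom ni\le B\,(6n/m)^m\qquad(n\ge m).\tag{15}$$

The coefficient $E_j$ of $t^j$ in $E$ is a polynomial of degree at most $2j$. For $n\le2j$, Cauchy's estimate gives $|E_j|\le(Cn)^j$. For $n\ge2j$, (15) then gives $|E_j|\le(Cn^2)^j/j!$. Hence, for small $n|t|$,

$$|E-1|\le e^{Cn^2|t|}-1.\tag{16}$$

Call $\gamma$ admissible if $E\ne0$ and $|\log E|\le n$ on some family of discs $|t|\le\varepsilon_\gamma n^{-1-\gamma}$. By (16), $\gamma=1$ is admissible. We show that if $\gamma\le1$ is admissible, so is $\gamma'=\gamma/(1+\gamma)$.

Apply Cauchy's estimate to $\log E$ for $n\le j+1$, and then use (15) with $m=j+1$. For all $n$ this gives

$$|\kappa_j|\le n\,(C_1nj^\gamma)^j .$$

Put $L=\lceil n^{1-\gamma'}\rceil$ and $\tau=\varepsilon n^{-1-\gamma'}$. Since $L^\gamma\le2n^{\gamma'}$, a small $\varepsilon$ ensures $C_1nj^\gamma\tau\le\frac12$ for $j\le L$. Therefore

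$$\sum_{j=N}^L|\kappa_jt^j|\le n(C_1n|t|)^N\sum_{j\ge N}j^{\gamma N}2^{N-j}\le C_N\,n(n|t|)^N\qquad(|t|\le\tau).\tag{17}$$

Let $P=\sum_{j\le L}\kappa_jt^j$ and $H=Ee^{-P}-1$. We have $n^2\tau\le\varepsilon L$, so (16) and (17) give $|H|\le e^{2L}$ on $|t|\le\tau$ when $\varepsilon$ is small. Since $H$ vanishes to order $L+1$, Schwarz's lemma gives

$$|H|\le e^{-L}(|t|/\tau')^{L+1}\qquad\text{for }|t|\le\tau'=e^{-3}\tau .$$

On this disc $E\ne0$, and $\log E=P+\log(1+H)$ has modulus at most $n$. Thus $\gamma'$ is admissible.

If $L\ge N$, then

$$|\log(1+H)|\le C_Ne^{-L}n^{N\gamma'}(n|t|)^N\le C_N'(n|t|)^N .$$

Together with (17), this proves (14) for $\gamma'$. If $L<N$, then $n$ is bounded and (14) follows from Schwarz's lemma.

Iteration gives $\gamma=\frac12,\frac13,\dots$, which proves the lemma. ∎

**Proof of Theorem 1.** In (6), the functions $t\nu$ and $\Phi_a$ are holomorphic near $t=\alpha=\beta=0$ and vanish when $\alpha=\beta=0$. Substitute $\alpha=tp$ and $\beta=tq$. The coefficient of $t^j$ in $\log W_{p,q}$ is then a polynomial of degree at most $j+1$ without constant term. In particular, $W_{p,q}|_{t=0}=\psi_+^p\psi_-^q$.

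These statements hold first for small $z$. They amount to the vanishing of finite differences in $(p,q)$, so Lemma 2 extends them analytically to $\Omega$, away from the zeros of $\psi_\pm$.

Lemma 3 now applies to $E=W_{p,q}/(\psi_+^p\psi_-^q)$. Take $\gamma=\eta$. Its condition holds for small $t$, because $tn^{1+\eta}\le t^{\eta^2}$. ∎

## Breakdown of factorization

**Gaussian correction.** Define three kernels from the level-two and level-three blocks:

$$K_{++}=\partial_t(W_{2,0}-W_{1,0}^2),\quad K_{+-}=\partial_t(W_{1,1}-W_{1,0}W_{0,1}),\quad K_{--}=\partial_t(W_{0,2}-W_{0,1}^2),$$

all at $t=0$. They fix the quadratic part of $\kappa_1$. Theorem 1 with $N=2$ gives

$$\frac{W_{p,q}}{\psi_+^p\psi_-^q}=\exp\Big[\frac t2\Big(p^2\frac{K_{++}}{\psi_+^2}+2pq\frac{K_{+-}}{\psi_+\psi_-}+q^2\frac{K_{--}}{\psi_-^2}\Big)+O(tn+t^2n^3)\Big].\tag{18}$$

The correction is of order one at $r\sim\sqrt c$, and the error tends to zero for all $r=o(c^{2/3})$.

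The kernels can be computed from classical data. At levels two and three, (2) reads

$$W''+\hat TW=0,\qquad W'''+4\hat TW'+(2+4t)\hat T'W=0 .$$

Let $\mathcal L=\partial_z^3+4T\partial_z+2T'$. If $\psi''+T\psi=v$ and $\chi''+T\chi=\tilde v$, then

$$\mathcal L(\psi\chi)=v'\chi+3v\chi'+\tilde v'\psi+3\tilde v\psi'.$$

Apply this to a product of level-two blocks and subtract the result from the level-three equation. At order $t$ the common shift $t/2z^2$ of $T$ cancels. With $D_\pm=D\pm\frac12\partial_\mu T_\mu|_{\mu=0}$ and $A,B\in\{+,-\}$, we find

$$\mathcal LK_{AB}=-4T'\psi_A\psi_B-\big[\psi_BD_A'\psi_A+3\psi_BD_A\psi_A'+\psi_B'D_A\psi_A+(A\leftrightarrow B)\big].\tag{19}$$

The exponent in (1) supplies the boundary conditions

$$\frac{K_{\pm\pm}}{\psi_\pm^2}=s\log z+O(z),\qquad\frac{K_{+-}}{\psi_+\psi_-}=(1-s)\log z+O(z),\tag{20}$$

with holomorphic remainders. These fix the solutions, with $4\theta=\pm1$ understood by continuity.

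As a check, take $T=(\frac14-\theta^2)/z^2$ and $s=0$. The right side of (19) vanishes for $A=B$. For $A\ne B$ it equals $-4\theta^2/z^2=\mathcal L(z\log z)$, as (20) requires.

**The threshold is sharp.** One might hope to restore factorization by changing the stress tensor. The next result excludes this.

**Theorem 3.** *Let $c\to\infty$ with $r\le c^{1-\eta}$ and with fixed constants in (E). Fix a closed disc in $\Omega\setminus\{0\}$ on which $\psi_\pm$ stay bounded away from zero. The following are equivalent, with errors uniform over the disc and over the channels.*

1. *$r^2/c\to0$.*
2. *$W_{p,q}=\psi_+^p\psi_-^q\,(1+o(1))$.*
3. *$W_{p,q}=C_{p,q}\,\chi_0\,\chi_+^p\chi_-^q\,(1+o(1))$ for some constants $C_{p,q}$ and some functions $\chi_0,\chi_\pm$ of $z$, all allowed to depend on $r$ and $c$.*

*Proof.* Theorem 1 with $N=1$ gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.

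Suppose 1 fails. Along a subsequence, choose integers $m\le n/4$ with $tm^2\to\zeta\in(0,\infty)$, and put $p=\lfloor n/2\rfloor$. Take $N$ so large that the remainder in (3) tends to zero. For $j\ge2$, the second difference of $t^j\kappa_j$ with step $m$ is $O(t^jn^{j-1}m^2)=o(1)$. Hence

$$\frac{W_{p+m,q-m}W_{p-m,q+m}}{W_{p,q}^2}=e^{\zeta Q(z)+o(1)},\qquad Q=\frac{K_{++}}{\psi_+^2}-\frac{2K_{+-}}{\psi_+\psi_-}+\frac{K_{--}}{\psi_-^2}.\tag{21}$$

By Montel's theorem we may assume that $f$ and the $\delta_j$ converge. By Lemma 2 and Vitali's theorem, $Q$ then converges to the corresponding function for the limiting data.

Statement 3 would make (21) asymptotically independent of $z$, so this limit would be constant on the disc. But $Q'$ is meromorphic on $\Omega$, and by (20) it has residue $4s-2\ne0$ at the origin. This is a contradiction. ∎

**Zeros of the wave function.** At a zero $z_0\ne0$ of $\psi_+$, the correction is visible even at fixed level. For fixed $p,q$ and bounded $\xi$,

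$$W_{p,q}(z_0+\sqrt t\,\xi)=t^{p/2}\psi_-^q\sum_{2j\le p}\frac{p!}{j!\,(p-2j)!}\Big(\frac{K_{++}}2\Big)^j(\psi_+'\xi)^{p-2j}+o(t^{p/2}),\tag{22}$$

where the functions on the right are evaluated at $z_0$.

To prove this, expand $E_j(p,q)$ in the Newton basis $\binom pi\binom q{i'}$, with $i+i'\le2j$. The coefficient of a basis element involves only values $E_j(p',q')$ with $p'\le i$. By Lemma 2 it has a pole of order at most $i$ at $z_0$, so it contributes $O(t^{j+(p-i)/2})$ to $W_{p,q}$.

Only $i=2j$, $i'=0$ survives at order $t^{p/2}$. Its coefficient is $(2j)!\,(K_{++}/2\psi_+^2)^j/j!$, which gives (22).

If $K_{++}(z_0)\ne0$, the sum is a rescaled Hermite polynomial. The $p$-fold zero of the classical solution then splits into $p$ simple zeros with spacing of order $c^{-1/2}$.

## Discussions and conclusions

The Fuchsian problems of [2] agree with one another at every level, but they describe the exact blocks only in a limited range.

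| Level | Behaviour of the exact blocks |
|---|---|
| $r=o(c^{1/2})$ | Factorization, with relative error $O(r^2/c)$ |
| $c^{1/2}\lesssim r=o(c^{2/3})$ | Gaussian factor (18); no symmetric-power description |
| $r=o(c^{N/(N+1)})$ | Expansion (3), fixed by the levels up to $N+1$ |
| $r\sim c$, near the OPE limit | Backreacted problem (5), in the range of Theorem 2 |

The expectation that a probe only needs $r\ll c$ survives at logarithmic accuracy. Throughout the range of Theorem 1, $n^{-1}\log\big(W_{p,q}/\psi_+^p\psi_-^q\big)=O(r/c)$.

Two limitations remain. For levels above $c^{1-\eta}$ we control the blocks only near the OPE limit. We have also verified (E) only for four-point blocks at small cross-ratio; elsewhere the theorems apply wherever the original block exponentiates in that sense. Lemma 3 makes no use of the Virasoro algebra, so it may be useful for $W_N$ and superconformal blocks as well.
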